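\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ip}[2]{\left\langle #1\,,\,#2\right\rangle}
\newcommand{\br}{\mathbb{R}}
\newcommand{\be}{\mathbb{E}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\tG}{\widetilde G}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[Regular representations and Ismagilov's conjecture]{Regular representations of the infinite triangular group and Ismagilov's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

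\begin{abstract}
Ismagilov's conjecture predicts that the right regular representation of an infinite-dimensional group, built from a quasi-invariant measure on a completion of the group, is irreducible exactly when the measure is ergodic and singular to its left translates. We disprove it for the group where it originated, that of finitary real unipotent triangular matrices. One counterexample is an explicit product measure with even, real analytic densities, singular to its left translates by all non-trivial elements of the completion. A second one gives the same representation as a measure which is quasi-invariant on both sides. For all measures with independent columns we describe the commutant and give an exact irreducibility criterion. We also prove the conjecture for all product measures whose densities, rescaled to second moment one, are bounded along each row.
\end{abstract}
\maketitle
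\tableofcontents

\section{Introduction}

An infinite-dimensional group $G$ has no Haar measure, and hence no regular representation in the usual sense. The standard substitute is to embed $G$ densely in a larger group $\tG$, and to choose a probability measure $\mu$ on $\tG$ which is quasi-invariant under right translations by $G$. The {\it right regular representation} of $G$ associated to $\mu$ is then
\begin{equation}\label{eqT}
(T^\mu(s)f)(x)=\sqrt{\frac{d\mu(xs)}{d\mu(x)}}\,f(xs),\quad(s\in G,\ f\in L^2(\tG,\mu)).
\end{equation}
Unlike its locally compact model, it can be irreducible. There are two evident sources of operators in its commutant: invariant functions, and left translations $L_tx=tx$ that preserve the class of $\mu$. {\it Ismagilov's conjecture}, which dates from 1985, asserts that nothing else can make it reducible (see \cite{Kos18}):
\begin{quote}
$T^\mu$ is irreducible if and only if $\mu$ is ergodic for the right action of $G$, and $L_t\mu\perp\mu$ for all $t\in G\setminus\{e\}$.
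\end{quote}
The content of the conjecture is the sufficiency of these two conditions.

The question was first raised for centered Gaussian product measures and the group $G=B_0^{\mathbb N}$ of finitary real unipotent upper triangular matrices. In that case the answer is affirmative, by a theorem of Kosyak \cite{Kos92}. He went on to treat other product measures on the same group, under additional moment assumptions \cite{Kos00}, as well as groups of diffeomorphisms \cite{Kos94}. The general conjecture is the guiding problem of the monograph \cite{Kos18}. The closest negative result known to us is also Kosyak's \cite{Kos16}: for quasi-regular representations of triangular groups over a {\it finite} field, the compactness of the field produces new operators in the commutant, and the criterion has to be corrected. In this paper we show that the conjecture fails over the real numbers, for the regular representations of $B_0^{\mathbb N}$ itself.

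Our approach has parallels in the work of Dutkay and Jorgensen \cite{DJ14} on representations of the Cuntz algebras. Their representations, like \eqref{eqT}, are given by square roots of Radon--Nikodym derivatives, and two of their arguments are relevant here. (i) For Markov measures, they use \cite{BJKW00} to compress an intertwining operator to the functions of the first coordinate. The compression is a fixed point of a transfer operator whose coefficients are Hellinger weights, and a maximum principle then yields irreducibility and a singularity theorem of Kakutani type \cite[Theorems 3.6 and 3.9]{DJ14}. (ii) When the algebra of the representation contains the multiplication operators, as in their {\it monic} representations, the commutant consists of invariant functions \cite[Theorem 2.13]{DJ14}. We prove an analogue of the fixed point equation in (i) for the triangular group. The transfer operators now depend on time and act on group von Neumann algebras, and left translations account only for very special solutions of the resulting equation. The other solutions give our counterexamples, while (ii) is the last step in our positive result.

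In section 2 we consider measures with independent columns, all of which are ergodic. We describe their intertwining operators in Theorem \ref{thint}, and we give a necessary and sufficient condition for irreducibility in Theorem \ref{thcrit}. Singularity of the left translates says that certain products of Hellinger integrals tend to zero pointwise. Irreducibility says that they do so in the norm of the Fourier algebra.

Section 3 deals with product measures. The conjecture as stated overlooks left translations by elements of $\tG\setminus G$, and this already gives a non-centered Gaussian counterexample (Example \ref{exgauss}). Our first main result, Theorem \ref{thlac}, shows that the conjecture remains false when singularity is required for all $t\in\tG\setminus\{e\}$. In the other direction, Theorem \ref{thpos} proves the conjecture under a boundedness condition on the densities, with no smoothness assumption. The measure in Theorem \ref{thlac} violates this condition in a single row.

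In section 4 we show that singularity of the left translates is not even an invariant of the representation. Theorem \ref{thtwo} gives a measure, singular to all of its non-trivial left translates and carried by a set whose left $G$-translates are pairwise disjoint, whose regular representation is equivalent to that of a measure quasi-invariant on both sides.

\section{Column systems and regular representations}

We use two classical theorems. Kakutani's theorem \cite{Kak48} states that, if $\mu_m$ and $\mu_m'$ are equivalent probability measures for each $m$, then $\bigotimes\mu_m$ and $\bigotimes\mu_m'$ are equivalent when the product of the Hellinger integrals $H(\mu_m,\mu_m')=\int\sqrt{d\mu_m\,d\mu_m'}$ is positive, and mutually singular otherwise. The commutation theorem \cite{Seg50} states that the left and right regular representations of a unimodular locally compact group generate each other's commutants. The Fourier transform $\psi\mapsto\widehat\psi$ on $L^2(\br^d)$ is normalized to be unitary.

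\begin{definition}\label{defG}
Let $\tG$ be the group of all real matrices $x=(x_{km})_{k,m\geq1}$ with $x_{kk}=1$ and $x_{km}=0$ for $k>m$, with the product topology. We write $e$ for its identity and $E_{km}$ for the matrix units. Let $G_n$ be the subgroup of matrices that agree with $e$ outside the upper left $n\times n$ corner, and let $G=\bigcup_nG_n$. Keeping only this corner defines a homomorphism $p_n:\tG\to G_n$.

By the {\it $m$-th column} of $x$ we mean $(x_{1m},\dots,x_{m-1,m})\in\br^{m-1}$. Right multiplication by $G_n$ changes only the first $n$ columns. Left multiplication by $t\in\tG$ acts on each column separately. On the $m$-th one it is the volume preserving affine map
\begin{equation}\label{eqaff}
(t\cdot v)_j=v_j+\sum_{j<i<m}t_{ji}v_i+t_{jm},\quad(v\in\br^{m-1},\ j<m),
\end{equation}
which depends only on $p_mt$ and is linear for $t\in G_{m-1}$. We set $(\kappa_m(t)\psi)(v)=\psi(t^{-1}\cdot v)$ for $\psi\in L^2(\br^{m-1})$.

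Lebesgue measure in the matrix entries is a two-sided Haar measure on $G_m$. Let $\lambda_m$ and $\rho_m$ be the left and right regular representations, and let $\cL_m=\lambda_m(G_m)''=\rho_m(G_m)'$. Splitting off the last column gives $L^2(G_m)=L^2(G_{m-1})\otimes L^2(\br^{m-1})$ and
\begin{equation}\label{eqsplit}
\lambda_m(t)=\lambda_{m-1}(p_{m-1}t)\otimes\kappa_m(t),\quad(t\in G_m).
\end{equation}
\end{definition}

\begin{definition}\label{defcol}
A {\it column system} is a sequence $(\psi_m)_{m\geq2}$ of unit vectors $\psi_m\in L^2(\br^{m-1})$ with $\psi_m>0$ a.e. Its measure $\mu$ is the probability measure on $\tG$ under which the columns are independent, with densities $\psi_m^2$. Its {\it Hellinger functions} are
$$h_m(t)=\ip{\psi_m}{\kappa_m(t)\psi_m}=\int\psi_m(v)\psi_m(t\cdot v)\,dv\in(0,1],\quad(t\in\tG).$$
We say that $\mu$ is {\it left singular} if $L_t\mu\perp\mu$ for all $t\in G\setminus\{e\}$, and {\it totally left singular} if this holds for all $t\in\tG\setminus\{e\}$.
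\end{definition}

\begin{proposition}\label{prbasic}
Let $\mu$ be the measure of a column system.
\begin{enumerate}
\item $\mu$ is quasi-invariant and ergodic for the right action of $G$.
\item For $t\in\tG$, $L_t\mu\sim\mu$ if $\prod_mh_m(t)>0$, and $L_t\mu\perp\mu$ otherwise.
\item If $T^\mu$ is irreducible, then $\mu$ is totally left singular.
\item A measurable map $S:\tG\to\tG$ that commutes a.e.\ with each right translation by $G$ equals $L_t$ a.e., for some $t\in\tG$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The group $G_n$ acts by right translation on the corner $p_nx$, whose law is equivalent to Haar measure, and it fixes the other columns. This gives quasi-invariance. By Fubini's theorem, an invariant function is a.e.\ independent of $p_nx$ for every $n$, so it is constant by Kolmogorov's zero-one law.

(ii) Under $L_t\mu$ the columns are independent, with densities $(\kappa_m(t)\psi_m)^2$. Apply Kakutani's theorem.

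(iii) If $L_t\mu\sim\mu$ and $t\neq e$, then $f\mapsto(dL_t\mu/d\mu)^{1/2}f\circ L_t^{-1}$ is a non-scalar unitary that commutes with $T^\mu$.

(iv) The function $S(x)x^{-1}$ is right invariant, hence constant by (i).
\end{proof}

Thus a left singular column system with a reducible representation is a counterexample to the conjecture. If it is totally left singular, then by (iv) no non-trivial nonsingular transformation at all commutes with the action of $G$.

\begin{definition}\label{defJ}
Given a column system, let $\Psi_n=\psi_2\otimes\dots\otimes\psi_n\in L^2(G_n)$. Define isometries $J_n:L^2(G_n)\to L^2(\mu)$ and $V_n:L^2(G_{n-1})\to L^2(G_n)$ by
$$J_nF=(F/\Psi_n)\circ p_n,\qquad V_nF=F\otimes\psi_n.$$
Then $J_{n-1}=J_nV_n$. The range of $J_n$ consists of the functions of the first $n$ columns, so $J_nJ_n^*$ increases to the identity.
\end{definition}

\begin{theorem}\label{thint}
Let $(\psi_m)$ and $(\psi_m')$ be column systems with measures $\mu$ and $\mu'$. The formula $X_n=(J_n')^*XJ_n$ gives a bijection between the bounded operators $X$ that intertwine $T^\mu$ with $T^{\mu'}$, and the bounded sequences $X_n\in\cL_n$ such that
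\begin{equation}\label{eqharm}
X_{n-1}=(V_n')^*X_nV_n,\quad(n\geq2).
\end{equation}
The map in \eqref{eqharm} sends $\cL_n$ into $\cL_{n-1}$, and
\begin{equation}\label{eqtrans}
(V_n')^*\lambda_n(t)V_n=\ip{\psi_n'}{\kappa_n(t)\psi_n}\lambda_{n-1}(p_{n-1}t),\quad(t\in G_n).
\end{equation}
Moreover, for any bounded sequence $Y_N\in\cL_N$, every weak cluster point of $J_N'Y_NJ_N^*$ is an intertwining operator.
\end{theorem}

\begin{proof}
Equation \eqref{eqtrans} follows from \eqref{eqsplit}, and it gives the inclusion by weak continuity. For $s\in G_n$, the square root in \eqref{eqT} is $\Psi_n(p_n(x)s)/\Psi_n(p_nx)$. Hence
$$T^\mu(s)J_n=J_n\rho_n(s),\qquad J_n^*T^\mu(s)=\rho_n(s)J_n^*,\quad(s\in G_n),$$
and likewise for $\mu'$. So $J_N'Y_NJ_N^*$ intertwines the restrictions to $G_N$, which proves the last statement.

If $X$ is intertwining, the same relations show that $X_n\in\rho_n(G_n)'=\cL_n$, and \eqref{eqharm} follows from $J_{n-1}=J_nV_n$. The sequence determines $X$, because $J_n'X_nJ_n^*\to X$ strongly. Conversely, let $(X_n)$ be a bounded solution of \eqref{eqharm}. For $N\geq n$ the compression of $J_N'X_NJ_N^*$ to level $n$ is $X_n$, so any weak cluster point is an intertwining operator with these compressions.
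\end{proof}

Recall from \cite{Eym64} that the {\it Fourier algebra} $A(G_n)$ is the predual of $\cL_n$, a normal functional $f$ being identified with the function $f(t)=f(\lambda_n(t))$. The next theorem is modeled on the zero-two law for Markov chains \cite{Der76}.

\begin{theorem}\label{thcrit}
Let $\mu$ be the measure of a column system. For $f\in A(G_n)$ with $f(e)=0$, and $N>n$, let
$$f_N(t)=f(p_nt)\,h_{n+1}(t)\cdots h_N(t),\quad(t\in\tG).$$
\begin{enumerate}
\item $\mu$ is totally left singular if and only if $f_N\to0$ pointwise on $\tG$, for all $n$ and all such $f$.
\item $T^\mu$ is irreducible if and only if $\|f_N\|_{A(G_N)}\to0$, for all $n$ and all such $f$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Proposition \ref{prbasic}(ii), since for $t\neq e$ we can choose $n$ and $f$ with $f(p_nt)\neq0=f(e)$.

For (ii), equation \eqref{eqtrans} shows that the restriction of $f_N$ to $G_N$ is the functional $Y\mapsto f(J_n^*J_NYJ_N^*J_n)$ on $\cL_N$, and that its norm decreases with $N$. We claim that
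\begin{equation}\label{eqdual}
\lim_N\|f_N\|_{A(G_N)}=\sup\{|f(J_n^*XJ_n)| : X\in T^\mu(G)',\ \|X\|\leq1\}.
\end{equation}
For $X$ as on the right, $f(X_n)=f_N(X_N)$, which gives one inequality. For the other, choose contractions $Y_N\in\cL_N$ with $f_N(Y_N)=\|f_N\|$, and let $X$ be a weak cluster point of $J_NY_NJ_N^*$.

By \eqref{eqdual}, all the limits vanish if and only if, for each $X$ in the commutant, every $X_n$ is annihilated by the normal functionals that annihilate the identity. This means that every $X_n$ is a scalar, that is, $X$ is a scalar.
\end{proof}

The following notation is used in both of the remaining sections.

\begin{definition}\label{defdil}
Fix a sequence $(n(m))_{m\geq3}$, with $2\leq n(m)\leq m-1$, which takes every value $n\geq2$ infinitely often. For $\eps>0$ let $d_\eps=\operatorname{diag}(\eps,\eps^2,\dots)$, of the size required by the context, and let $D_\eps$ be the unitary $(D_\eps\chi)(v)=(\det d_\eps)^{-1/2}\chi(d_\eps^{-1}v)$ on $L^2(\br^{m-1})$. For $g\in G_{m-1}$, the matrix $g_\eps=d_\eps^{-1}gd_\eps$ has entries $\eps^{j-i}g_{ij}$. Therefore, for every $\chi\in L^2(\br^{m-1})$,
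\begin{equation}\label{eqalmost}
\|\kappa_m(g)D_\eps\chi-D_\eps\chi\|=\|\kappa_m(g_\eps)\chi-\chi\|\longrightarrow0\quad\mbox{as }\eps\to0,
\end{equation}
uniformly for $g$ in compact subsets of $G_{m-1}$.
\end{definition}

\section{Classes of product measures}

Here all the matrix entries are independent, as in \cite{Kos92,Kos00}. The Hellinger functions can then be expressed through the entries and their Fourier duals.

\begin{definition}\label{defprod}
A {\it product measure} is the measure of a column system of the form $\psi_m(v)=\prod_{k<m}\psi_{km}(v_k)$, with a.e.\ positive unit vectors $\psi_{km}\in L^2(\br)$. We denote by $x_{km}$ and $y_{km}$ random variables with densities $\psi_{km}^2$ and $|\widehat\psi_{km}|^2$, all of them independent. The $y_{km}$ are symmetric, since $\psi_{km}$ is real. We write $\varphi_{km}(r)=\be e^{irx_{km}}$.
\end{definition}

\begin{lemma}\label{lemhell}
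For a product measure and $k<n<m$,
\begin{equation}\label{eqchar}
h_m(e+rE_{kn})=\be\exp(irx_{nm}y_{km}),\quad(r\in\br).
\end{equation}
If $t\in\tG$ agrees with $e$ in the rows $1,\dots,k-1$, then
\begin{equation}\label{eqbound}
h_m(t)^2\leq\be|\varphi_{nm}(t_{kn}y_{km})|.
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha(a)=\int\psi_{km}(r)\psi_{km}(r+a)\,dr=\be e^{iay_{km}}$, so that $0\leq\alpha\leq1$. For $t$ as in the statement, put $\ell(v)=\sum_{k<i<m}t_{ki}v_i+t_{km}$. By \eqref{eqaff}, integration in $v_1,\dots,v_k$ gives
$$h_m(t)=\int\alpha(\ell(v))\prod_{k<j<m}\psi_{jm}(v_j)\psi_{jm}((t\cdot v)_j)\,dv_{k+1}\cdots dv_{m-1}.$$
For $t=e+rE_{kn}$ this is \eqref{eqchar}. In general, $t$ acts on $(v_j)_{j>k}$ by a volume preserving map. Let $\ell$ now stand for the value of $\ell(v)$ at $v_j=x_{jm}$. The Schwarz inequality gives
$$h_m(t)^2\leq\be\,\alpha(\ell)^2\leq\be\,\alpha(\ell)=\be\exp(i\ell y_{km}).$$
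Integrating first in $x_{nm}$, we obtain \eqref{eqbound}.
\end{proof}

\subsection{Gaussian measures}

We begin with a simple example. It shows that the measures in \cite{Kos92} cannot be replaced by arbitrary non-centered ones, and it explains why we ask for total left singularity afterwards.

\begin{example}\label{exgauss}
Let $\psi_2^2$ be the standard Gaussian density. For $m\geq3$, let $a_m\in\br^{m-1}$ be the standard basis vector $\mathbf e_{n(m)}$, let $\gamma_m^2$ be the standard Gaussian density on $\br^{m-1}$, and put $\psi_m(v)=(D_{\eps_m}\gamma_m)(v-a_m)$. The corresponding $\mu$ is a Gaussian product measure.

Define $t\in\tG$ column by column: $t_{12}=1$, and the $m$-th column is $a_m-ga_m$, where $g=p_{m-1}t$. Then $t\cdot v=a_m+g(v-a_m)$ on $\br^{m-1}$. By \eqref{eqalmost} we can choose $\eps_m\leq2^{-m}$ with $h_m(t)\geq1-2^{-m}$. So $L_t\mu\sim\mu$, and $T^\mu$ is reducible.

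Now let $g\in G_N\setminus\{e\}$, and pick $n$ with $g\mathbf e_n\neq\mathbf e_n$. As $m\to\infty$ with $n(m)=n$, the first $N$ entries of the $m$-th column tend to $\mathbf e_n$ almost surely for $\mu$, and to $g\mathbf e_n$ almost surely for $L_g\mu$. Hence $\mu$ is left singular.
\end{example}

\subsection{A lacunary measure}

On the abelian subalgebras $\lambda_m(G_2)''$, equation \eqref{eqharm} describes the bounded harmonic functions of a time dependent random walk on $\br$. By \eqref{eqchar}, the steps of this walk are $x_{2m}y_{1m}$. Left translations correspond to harmonic functions that are multiples of characters, that is, to eigenfunctions of the boundary flow of Connes and Woods \cite{CW89}. Such a flow can be non-trivial and yet have no non-constant eigenfunctions. We realize this with steps close to $0$ and $\pm(9/2)^m$, using an elementary case of Pisot's theorem on powers modulo one.

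\begin{theorem}\label{thlac}
Let $\mu$ be the product measure for which
\begin{enumerate}
\item $x_{1m}$ has density proportional to $(2+\cos9^mx)^2e^{-x^2/2}$;
\item the law of $x_{2m}$ is the average of the two Gaussian laws with means $\pm2^{-m}$ and standard deviation $18^{-m}$;
\item $x_{km}$ is a standard Gaussian variable for $k\geq3$.
\end{enumerate}
Then $\mu$ is right ergodic and totally left singular, but $T^\mu$ is reducible.
\end{theorem}

\begin{proof}
Ergodicity is Proposition \ref{prbasic}(i). Let $\theta=9/2$, and consider the positive unit vectors $\beta_j(y)=(2/\pi)^{1/4}\exp(-(y-j9^m)^2)$. The function $\widehat\psi_{1m}$ is the normalization of $\beta_{-1}+4\beta_0+\beta_1$, whose squared norm lies between $18$ and $36$. With the Schwarz inequality, this gives
\begin{equation}\label{eqdens}
\tfrac1{36}\beta_1^2\leq|\widehat\psi_{1m}|^2\leq\beta_{-1}^2+\beta_0^2+\beta_1^2.
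\end{equation}
Each $\beta_j^2$ is a Gaussian density of variance $1/4$. Therefore
\begin{equation}\label{eqy}
\bp(|y_{1m}-9^m|\leq1)\geq\tfrac1{48},\qquad\be\operatorname{dist}(y_{1m},\{0,\pm9^m\})\leq\tfrac32.
\end{equation}

We prove first that $\mu$ is totally left singular. Let $t\in\tG\setminus\{e\}$, let $k$ be the first row in which $t$ differs from $e$, and choose $n>k$ with $c=t_{kn}\neq0$. It is enough to show that $h_m(t)$ does not tend to $1$.

Suppose $n\geq3$. Then \eqref{eqbound} reads $h_m(t)^2\leq\be\exp(-c^2y_{km}^2/2)$. The densities of the $y_{km}$ are uniformly bounded. For $k=1$ this follows from \eqref{eqdens}, and for $k\geq3$ it is clear. For $k=2$ it follows from $\|\widehat\psi_{2m}\|_\infty\leq\|\psi_{2m}\|_1$, because $\psi_{2m}$ is at most the sum of the square roots of two Gaussian densities of variance less than $1$. Hence $h_m(t)$ stays bounded away from $1$.

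Suppose $n=2$, so that $k=1$. We have $|\varphi_{2m}(r)|\leq|\cos2^{-m}r|$, and \eqref{eqbound} and \eqref{eqy} give
$$1-h_m(t)^2\geq\tfrac1{48}\left(1-|\cos c\theta^m|-|c|2^{-m}\right).$$
If $h_m(t)\to1$, then $c\theta^m/\pi=N_m+o(1)$ for some integers $N_m$. It follows that $2N_{m+1}=9N_m$ for all large $m$. For such $m$, the integer $N_m$ is divisible by every power of $2$, so it is zero. This contradicts $c\neq0$.

Next we construct a non-scalar operator in the commutant. For $m\geq2$, define the self-adjoint operator $B_m$ by $\lambda_m(e+rE_{12})=\exp(irB_m)$, and for $m\geq3$ let $\xi_m=x_{2m}y_{1m}$. By \eqref{eqsplit}, $B_m$ is the sum of $B_{m-1}$ and an operator on the last tensor factor. By \eqref{eqchar}, the spectral measure of the latter in the vector $\psi_m$ is the law of $\xi_m$. Hence, for a bounded Borel function $f$ and $N\geq5$,
\begin{equation}\label{eqwalk}
J_4^*J_Nf(B_N)J_N^*J_4=\tilde f(B_4),\qquad\tilde f(b)=\be f(b+\xi_5+\dots+\xi_N).
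\end{equation}

Write $x_{2m}=\pm2^{-m}+18^{-m}Z$, with a random sign and a standard Gaussian variable $Z$. From \eqref{eqy},
$$\be\operatorname{dist}(\xi_m,\{0,\pm\theta^m\})\leq\tfrac32\cdot2^{-m}+18^{-m}\left(9^m+\tfrac32\right)\leq3\cdot2^{-m}.$$
The sum of these bounds over $m\geq5$ is less than $1/4$. So, with probability at least $3/4$, the sum $\xi_5+\dots+\xi_N$ is within distance $1$ of the set
$$\Delta_N=\Big\{\sum_{m=5}^Nj_m\theta^m : j_m\in\{0,\pm1\}\Big\}.$$
Two points of $\Delta_N$ whose digits differ last at the place $m$ are at distance at least $\theta^m(1-\frac2{\theta-1})=\frac37\theta^m>10$. Let $f^{(N)}$ be the characteristic function of $\Delta_N+[-2,2]$. It follows that, for every $N\geq5$,
$$\tilde f^{(N)}\geq\tfrac34\mbox{ on }[-1,1],\qquad\tilde f^{(N)}\leq\tfrac14\mbox{ on }[4,5].$$

The restriction of $\lambda_4$ to the closed subgroup $G_2\cong\br$ is a multiple of the regular representation of $\br$. So there are unit vectors $F_0$ and $F_1$ in the spectral subspaces of $B_4$ for $[-1,1]$ and $[4,5]$ respectively. Let $X$ be a weak cluster point of the projections $J_Nf^{(N)}(B_N)J_N^*$. By Theorem \ref{thint}, $X$ commutes with $T^\mu$. By \eqref{eqwalk},
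$$\ip{J_4F_0}{XJ_4F_0}\geq\tfrac34,\qquad\ip{J_4F_1}{XJ_4F_1}\leq\tfrac14.$$
Thus $X$ is not a scalar.
\end{proof}

\subsection{Measures with bounded densities}

In Theorem \ref{thlac}, the entries of the second row are concentrated on sets much smaller than their own size. We now show that the conjecture is true when this is excluded. The plan of recovering the coordinates from the generators of the representation is Kosyak's \cite{Kos92}. We use bounded sign tests in place of polynomials in the generators, and so we need no regularity of the densities.

\begin{theorem}\label{thpos}
Let $\mu$ be a product measure, put $\sigma_{nm}^2=\be x_{nm}^2$, and assume that
\begin{equation}\label{eqhyp}
\sup_{m>n}\sigma_{nm}\|\psi_{nm}^2\|_\infty<\infty\quad\mbox{for every }n\geq2.
\end{equation}
Then the following are equivalent:
\begin{enumerate}
\item $T^\mu$ is irreducible;
\item $\mu$ is totally left singular;
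\item $\mu$ is left singular;
\item $\sum_{m>n}\be\min(1,\sigma_{nm}^2y_{km}^2)=\infty$ for all $k<n$.
\end{enumerate}
\end{theorem}

\begin{proof}
We already know that (i) implies (ii), and (ii) implies (iii). By \eqref{eqchar},
$$1-h_m(e+E_{kn})=\be(1-\cos x_{nm}y_{km})\leq2\,\be\min(1,\sigma_{nm}^2y_{km}^2),$$
so (iii) implies (iv). For the remaining implication we need a lemma.

\begin{lemma}\label{lemconc}
For each $n\geq2$ there are $R,\delta>0$ such that $\bp(\sigma_{nm}|y_{nm}|\leq R)\geq\delta$ for all $m>n$.
\end{lemma}

\begin{proof}
After rescaling, $\psi=\psi_{nm}$ satisfies $\int x^2\psi^2=1$ and $\psi\leq C$, with $C$ independent of $m$. Let $\chi$ be the characteristic function of $[-2,2]$. By Chebyshev's inequality,
$$\langle\widehat\psi,\widehat\chi\rangle=\int_{-2}^2\psi\geq\frac1C\int_{-2}^2\psi^2\geq\frac3{4C}.$$
Choose $R$ so that the $L^2$ norm of $\widehat\chi$ outside $[-R,R]$ is at most $1/(4C)$. Since $\|\widehat\chi\|=2$, the $L^2$ norm of $\widehat\psi$ on $[-R,R]$ is at least $1/(4C)$.
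\end{proof}

Now assume (iv), and let $\cM=T^\mu(G)''$. We show by induction on $n$ that the operators of multiplication by $x_{in}$, $i<n$, are affiliated with $\cM$. Assume this for the columns before the $n$-th.

For $k\leq n<m$, let $Y_{km}$ be the self-adjoint generator of the unitary group on $L^2(\mu)$ induced by translation of $x_{km}$. It corresponds under $J_N$, $N\geq m$, to $-i\partial/\partial x_{km}$. The $Y_{km}$ and the entries of the first $n$ columns generate an abelian von Neumann algebra, so we may treat them as measurable functions. The functions affiliated with $\cM$ are closed under Borel operations. Right multiplication by $e+rE_{km}$ adds $r(x_{1k},\dots,x_{k-1,k},1,0,\dots,0)$ to the $m$-th column. Hence its generator
$$Y_{km}+\sum_{i<k}x_{ik}Y_{im},\quad(k\leq n<m),$$
is affiliated with $\cM$. Solving successively for $k=1,\dots,n-1$ and using the induction hypothesis, we see that $Y_{km}$ is affiliated with $\cM$ for $k<n$.

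Let $\Lambda$ be the set of $i<n$ for which $x_{in}$ is not affiliated with $\cM$, and suppose that $\Lambda\neq\emptyset$. By the above, $Y_{nm}+\sum_{i\in\Lambda}x_{in}Y_{im}$ is affiliated with $\cM$. Let $r_m$ be the largest among $1/\sigma_{nm}$ and chosen medians of the $|y_{im}|$, $i\in\Lambda$. Put $u_{im}=y_{im}/r_m$. Then
\begin{equation}\label{eqsmall}
\bp(|u_{nm}|\leq R)\geq\delta,\qquad\bp(|u_{im}|\leq1)\geq\tfrac12,\quad(i\in\Lambda).
\end{equation}
There is $j\in\Lambda$ such that the numbers $q_m=\be\min(1,u_{jm}^2)$ have infinite sum. Indeed, if for some $j$ the number $r_m$ is the median of $|y_{jm}|$ infinitely often, then $q_m\geq1/2$ infinitely often. Otherwise $r_m=1/\sigma_{nm}$ for large $m$, and (iv) applies to any $j\in\Lambda$.

Fix $a\in\br$. For $c\in\br^\Lambda$ with $b=c_j-a\neq0$, consider the independent bounded variables
$$Z_m(c)=\arctan(u_{jm})\arctan\Big(u_{nm}+\sum_{i\in\Lambda}c_iu_{im}-au_{jm}\Big),\quad(m>n).$$
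The second argument is $w_m+bu_{jm}$, where $w_m$ is symmetric and independent of $u_{jm}$. By \eqref{eqsmall}, $|w_m|\leq R+\sum|c_i|$ with probability at least $2^{-n}\delta$. So the function $s\mapsto\be\arctan(w_m+s)$ is odd and increasing, and on $[-|b|,|b|]$ its derivative is at least some $\delta'>0$ independent of $m$. Conditioning on $u_{jm}$, we get
$$\operatorname{sgn}(b)\,\be Z_m(c)\geq\tfrac\pi4\delta'|b|\,q_m,\qquad\be Z_m(c)^2\leq(\tfrac\pi2)^4q_m.$$
Since $\sum q_m=\infty$, Chebyshev's inequality shows that
\begin{equation}\label{eqtest}
\operatorname{sgn}(c_j-a)\sum_{n<m\leq N}Z_m(c)\longrightarrow+\infty\quad\mbox{in probability.}
\end{equation}

In the formula for $Z_m(c)$, replace $y_{im}$ by $Y_{im}$ and $c_i$ by $x_{in}$. This gives commuting self-adjoint operators $\mathbf Z_m\in\cM$, of norm at most $\pi^2/4$. Let $P_N\in\cM$ be the spectral projection of $\sum_{n<m\leq N}\mathbf Z_m$ for $(0,\infty)$, and let $P$ be that of $x_{jn}$ for $(a,\infty)$. Take a unit vector $J_KF$ with $K>n$. In the joint distribution defined by this vector, $x_{jn}\neq a$ almost surely, and the $Y_{im}$ with $m>K$ are distributed as the $y_{im}$, independently of the remaining variables. The terms with $m\leq K$ are bounded, so they do not affect \eqref{eqtest}. Conditioning on $(x_{in})_{i\in\Lambda}$, we conclude that $\|(P_N-P)J_KF\|\to0$. Such vectors are total, so $P\in\cM$. Since $a$ was arbitrary, this contradicts $j\in\Lambda$, and the induction is complete.

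Thus $\cM$ contains $L^\infty(\mu)$, and we finish as in \cite[Theorem 2.13]{DJ14}. This algebra has a cyclic vector, so it is maximal abelian. Every element of $\cM'$ is therefore multiplication by a right invariant function, which is constant by ergodicity.
\end{proof}

\begin{remark}
Condition \eqref{eqhyp} puts no restriction on the first row, and the measure of Theorem \ref{thlac} satisfies it for every $n\geq3$. So it cannot be dropped for $n=2$. It holds whenever the densities in each row are arbitrary dilates of one bounded density with finite second moment. It also holds whenever $\sigma_{nm}\|\psi_{nm}'\|_2$ is bounded along each row, since $\|\psi\|_\infty^2\leq\|\psi\|_2\|\psi'\|_2$. For centered Gaussian measures, $y_{km}$ is Gaussian with variance $1/(4\sigma_{km}^2)$, and (iv) becomes the condition $\sum_m\sigma_{nm}^2/\sigma_{km}^2=\infty$ of \cite{Kos92}.
\end{remark}

\section{A two-sided model}

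One might hope to save the conjecture by asking for a uniform kind of singularity, with a single Borel set that separates all the left translates. We show that this also fails. The point is that $\cL_m$ contains all Fourier multipliers in the last column, which can change the phase of $\widehat\psi_m$ at will, whereas the Hellinger functions are sensitive to this phase.

\begin{theorem}\label{thtwo}
There are two column systems, with measures $\mu$ and $\nu$, such that
\begin{enumerate}
\item $\mu$ is totally left singular, and there is a Borel set $\Omega$ with $\mu(\Omega)=1$ and $t\Omega\cap\Omega=\emptyset$ for all $t\in G\setminus\{e\}$;
\item $L_t\nu\sim\nu$ for all $t\in G$;
\item $T^\mu$ and $T^\nu$ are unitarily equivalent.
\end{enumerate}
In particular, $T^\mu$ is reducible.
\end{theorem}

We need positive functions of very different shapes whose Fourier transforms have nearly the same modulus. They come from a parabola, as for Gauss sums. For a related use of stationary phase to obtain flat sums with positive coefficients, see \cite{Pri13}.

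\begin{lemma}\label{lempar}
There are a.e.\ positive unit vectors $\phi$ and $\phi_s$, $s>0$, in $L^2(\br^2)$, and a real random variable $\xi$ with a density, such that as $s\to\infty$:
\begin{enumerate}
\item $|\widehat\phi_s|\to\widehat\phi$ in $L^2(\br^2)$;
\item if $v$ has density $\phi_s^2$, then $v/s$ converges in law to $(\xi,\xi^2/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define unit vectors $\alpha,\eta\in L^2(\br)$ by $\alpha(u)=C_1(1+u^2)^{-3/8}$ and $\widehat\eta(z)=C_2|z|^{-1/4}e^{-z^2}$, with $C_1,C_2>0$. Define $\phi$ by
$$\widehat\phi(y,z)=\widehat\eta(z)|z|^{-1/2}\alpha(y/z)=C_1C_2\,e^{-z^2}(y^2+z^2)^{-3/8}.$$
The first expression shows that $\|\phi\|=1$. The identity $\Gamma(p)w^{-p}=\int_0^\infty r^{p-1}e^{-rw}\,dr$ expresses both $\widehat\eta$ and $\widehat\phi$ as positive mixtures of centered Gaussians. The integrals over $1/j\leq r\leq j$ converge in $L^2$, and their inverse Fourier transforms are positive and increase with $j$. Hence $\eta$ and $\phi$ are positive a.e. Put
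$$\phi_s(a,b)=s^{-1/2}\alpha(a/s)\,\eta\left(b-\frac{a^2}{2s}\right).$$
Then $\phi_s^2$ is the density of $(s\xi,s\xi^2/2+\zeta)$, where $\xi$ and $\zeta$ are independent with densities $\alpha^2$ and $\eta^2$. This proves (ii).

Let $U_\tau$ be the free Schr\"odinger group on $L^2(\br)$, with kernel $(2\pi i\tau)^{-1/2}e^{i(x-u)^2/2\tau}$. If $\alpha$ is replaced by a Schwartz function, then
$$\widehat\phi_s(y,z)=\widehat\eta(z)\sqrt{\frac s{2\pi}}\int\alpha(u)e^{-is(yu+zu^2/2)}\,du,$$
and completing the square gives
$$|\widehat\phi_s(y,z)|=\widehat\eta(z)|z|^{-1/2}\left|(U_{-1/(sz)}\alpha)(-y/z)\right|.$$
By continuity in $L^2$, this last formula holds for our $\alpha$ as well. Since $\alpha$ is even and positive,
$$\big\||\widehat\phi_s|-\widehat\phi\big\|^2\leq\int\widehat\eta(z)^2\,\|U_{-1/(sz)}\alpha-\alpha\|^2\,dz,$$
which tends to $0$ by dominated convergence.
\end{proof}

\begin{definition}\label{defQ}
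For $m\geq3$ and $n=n(m)$, let $Q_m$ be the set of $g\in G_n$ whose $n$-th column is non-zero, and whose non-zero entries all have modulus in $[1/m,m]$. This set is compact. Its elements act on $\br^n$ as $n\times n$ matrices. Any $g\in G_n$ with non-zero $n$-th column lies in $Q_m$ for all large $m$ with $n(m)=n$.
\end{definition}

\begin{lemma}\label{lemstep}
Let $m\geq3$ and $n=n(m)$. Let $W\in\cL_{m-1}$ be unitary, and let $\cF$ be a finite subset of the unit ball of $L^2(G_{m-1})$. There are a.e.\ positive unit vectors $\psi_m,\psi_m^0\in L^2(\br^{m-1})$, with Hellinger functions $h_m,h_m^0$, a unitary $W'\in\cL_m$, and an open set $O_m\subset\br^n$, such that
\begin{enumerate}
\item $h_m^0(g)\geq1-2^{-m}$ for all $g\in G_{m-1}$ with entries bounded by $m$;
\item $\|W'(F\otimes\psi_m^0)-WF\otimes\psi_m\|\leq2^{1-m}$ for all $F\in\cF$;
\item $gO_m\cap O_m=\emptyset$ for all $g\in Q_m$, and $(v_1,\dots,v_n)\in O_m$ with probability at least $1-2^{-m}$ when $v$ has density $\psi_m^2$;
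\item $h_m(t)\leq1/2$ for all $t\in\tG$ with $p_nt\in Q_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi(v)$ be the product of $\phi(v_{n-1},v_n)$ and of square roots of standard Gaussian densities in the other coordinates. Define $\chi_s$ in the same way from $\phi_s$. We will take
$$\psi_m^0=D_\eps\chi,\qquad\psi_m=D_\eps\chi_s,$$
choosing first $\eps$ small and then $s$ large.

Let $\Gamma(a)=(0,\dots,0,a,a^2/2)\in\br^n$, and let $P$ be the law of $\Gamma(\xi)$. Let $P_s$ be the law of $(v_1,\dots,v_n)/s$ when $v$ has density $\chi_s^2$. By Lemma \ref{lempar}, $P_s\to P$ weakly. Fix $R>1$ such that the compact set $K=\{\Gamma(a):1/R\leq|a|\leq R\}$ has $P(K)>1-2^{-m}$.

{\it Choice of $\eps$.} Regard $L^2(G_m)$ as a space of functions on $G_{m-1}$ with values in $L^2(\br^{m-1})$, and let $C$ be Fell's absorption unitary, $(CF)(x)=\kappa_m(x)F(x)$. By \eqref{eqsplit}, $C(\lambda_{m-1}(g)\otimes1)C^*=\lambda_m(g)$ for $g\in G_{m-1}$. So $\widetilde W=C(W\otimes1)C^*$ is a unitary in $\cL_m$. By \eqref{eqalmost} and dominated convergence, for every $F\in L^2(G_{m-1})$,
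$$\|C^{\pm1}(F\otimes D_\eps\chi)-F\otimes D_\eps\chi\|\to0\quad\mbox{as }\eps\to0.$$
We apply this to $F$ and $WF$, for $F\in\cF$. Using \eqref{eqalmost} once more, we can fix $\eps<1/(m^2R)$ such that (i) holds and
\begin{equation}\label{eqW}
\|\widetilde W(F\otimes\psi_m^0)-WF\otimes\psi_m^0\|\leq2^{-m},\quad(F\in\cF).
\end{equation}
We show that each of the other three properties holds for all large $s$.

{\it Property} (ii). Let $u$ be the Fourier multiplier with symbol $\widehat\psi_m/|\widehat\psi_m|$, taken to be $1$ where $\widehat\psi_m=0$. For $t\in G_m$ with $p_{m-1}t=e$, the operators $\lambda_m(t)$ are the translations of the last column. Hence $1\otimes u\in\cL_m$. Also
$$\|u\psi_m^0-\psi_m\|=\big\|\widehat\psi_m^0-|\widehat\psi_m|\big\|=\big\|\widehat\phi-|\widehat\phi_s|\big\|\leq2^{-m}$$
for large $s$. With \eqref{eqW}, this gives (ii) for $W'=(1\otimes u)\widetilde W$.

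{\it Property} (iii). We claim that $g_\eps K\cap K=\emptyset$ for $g\in Q_m$. Suppose that $g_\eps\Gamma(a)=\Gamma(a')$ with $1/R\leq|a|\leq R$. The last two coordinates give $|a'|=|a|$ and $a'=a(1+\eps g_{n-1,n}a/2)$. The factor in parentheses is positive, so $g_{n-1,n}=0$. Then $g_{kn}\neq0$ for some $k\leq n-2$, and the $k$-th coordinate gives $g_{k,n-1}=-\eps g_{kn}a/2$. Thus $0<|g_{k,n-1}|<1/m$, which contradicts $g\in Q_m$.

By compactness, $K$ has an open neighborhood $O$ with $g_\eps O\cap O=\emptyset$ for all $g\in Q_m$. Take $O_m=s\,d_\eps O$. Then $gO_m\cap O_m=\emptyset$, and the probability in (iii) is $P_s(O)$, which exceeds $1-2^{-m}$ for large $s$.

{\it Property} (iv). Let $g=p_nt$, and write $v=(v',v'')$ with $v'\in\br^n$. Then $t\cdot v=(gv'+w(v''),\tau(v''))$, where $w$ and $\tau$ are affine and $\tau$ preserves volume. The function $\psi_m$ is a product of a function of $v'$ and a function of $v''$. Integrating first in $v'$, and rescaling by $s\,d_\eps$, we get
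$$h_m(t)\leq\sup_{w\in\br^n}H(P_s,P_s^{g,w}),$$
where $P_s^{g,w}$ is the image of $P_s$ under $v'\mapsto g_\eps v'+w$. It remains to see that this bound tends to $0$, uniformly in $g\in Q_m$. By compactness, it is enough to consider sequences $s_j\to\infty$ and $g_j\to g\in Q_m$, with $w_j\to w$ or $|w_j|\to\infty$. The measures $P_j'=P_{s_j}^{g_j,w_j}$ then converge vaguely to a measure $P'$, which is the law of $g_\eps\Gamma(\xi)+w$ in the first case, and zero in the second.

We have $P\perp P'$. Indeed, suppose that $g_\eps\Gamma(a)+w$ lies on the parabola $\Gamma(\br)$ for infinitely many $a$. Then it satisfies the equations $v_k=0$, $k\leq n-2$, and $v_n=v_{n-1}^2/2$ identically in $a$. The coefficients of $a^2$ in the former and of $a^4$ in the latter show that the $n$-th column of $g$ is zero, a contradiction. Since $\xi$ has a density, $P'(\Gamma(\br))=0$.

Given $\delta>0$, choose a continuous $f$ with compact support such that $0\leq f\leq1$, $\int(1-f)\,dP<\delta$ and $\int f\,dP'<\delta$. By the Schwarz inequality,
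$$H(P_{s_j},P_j')\leq\Big(\int(1-f)\,dP_{s_j}\Big)^{1/2}+\Big(\int f\,dP_j'\Big)^{1/2}\leq2\sqrt\delta$$
for large $j$. This proves (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thtwo}]
We use an approximate intertwining argument in the manner of Elliott. For each $n\geq2$, fix a dense sequence $(F_{n,i})_{i\geq1}$ in the unit ball of $L^2(G_n)$. Start with any positive unit vector $\psi_2=\psi_2^0$, and $W_2=1$. At step $m\geq3$, apply Lemma \ref{lemstep} with $W=W_{m-1}$, and with $\cF$ the set of vectors
$$F_{n,i}\otimes\psi_{n+1}^0\otimes\dots\otimes\psi_{m-1}^0,\qquad W_{m-1}^*(F_{n,i}\otimes\psi_{n+1}\otimes\dots\otimes\psi_{m-1}),\quad(n,i<m).$$
Put $W_m=W'$. Let $\mu$ and $\nu$ be the measures of the column systems $(\psi_m)$ and $(\psi_m^0)$, with isometries $J_m$ and $J_m^0$.

(i) Let $t\in\tG\setminus\{e\}$, and choose $n$ such that the $n$-th column of $t$ is non-zero. By Lemma \ref{lemstep}(iv), $h_m(t)\leq1/2$ for infinitely many $m$, so $L_t\mu\perp\mu$. Let $\Omega$ be the set of $x$ such that $(x_{1m},\dots,x_{n(m),m})\in O_m$ for all large $m$. By the Borel--Cantelli lemma, $\mu(\Omega)=1$. For $t\in G\setminus\{e\}$, let $n$ be minimal with $t\in G_n$. For all large $m$ with $n(m)=n$ we have $t\in Q_m$, and $L_t$ acts on the first $n$ entries of the $m$-th column by the matrix $t$. Lemma \ref{lemstep}(iii) gives $t\Omega\cap\Omega=\emptyset$.

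(ii) This follows from Lemma \ref{lemstep}(i) and Proposition \ref{prbasic}(ii).

(iii) Consider the contractions $S_m=J_mW_m(J_m^0)^*$ from $L^2(\nu)$ to $L^2(\mu)$. For $m>n,i$, Lemma \ref{lemstep}(ii), applied to the two kinds of vectors in $\cF$, gives
$$\|(S_m-S_{m-1})J_n^0F_{n,i}\|\leq2^{1-m},\qquad\|(S_m^*-S_{m-1}^*)J_nF_{n,i}\|\leq2^{1-m}.$$
So $S_m$ converges strongly to an operator $S$, and $S_m^*$ converges strongly to $S^*$. For $m\geq n$, the operator $S_m$ is isometric on the range of $J_n^0$, and $S_m^*$ is isometric on the range of $J_n$. Hence $S$ and $S^*$ are isometries, and $S$ is unitary. By Theorem \ref{thint}, it intertwines $T^\nu$ with $T^\mu$.

Finally, $T^\nu$ is reducible by (ii) and Proposition \ref{prbasic}(iii), and therefore so is $T^\mu$.
\end{proof}

\end{document}
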